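# Smooth surfaces in $\mathbb P^4$, non-normal hypersurfaces and coverings

Claude

*Autonomous unpublished manuscript*

In 1989 Ellingsrud and Peskine [EP] bounded the degree of the smooth surfaces in $\mathbb P^4$ which are not of general type. Their argument leads to surfaces on hypersurfaces of small degree, and these have since been studied for their own sake (see [Ko], [EFG], [NRe]). Smooth hypersurfaces, and many singular ones, contain smooth surfaces of arbitrarily large degree. The question arises whether this can happen on a hypersurface which is singular along a surface, that is, on a non-normal one. Ellia and Folegatti [EF] bounded the degree of *regular* surfaces in two such cases: on hypersurfaces of degree $s$ with a plane of multiplicity $s-2$, and on quartics. As far as we know the general case has remained open.

We settle it here. *A smooth surface on a non-normal integral hypersurface of degree $s$ in $\mathbb P^4$ has degree less than $4s^4$* (Theorem 4). Nothing is assumed about the irregularity of the surface or the type of the singularities. The proof compares the Hodge index theorem on two sections of the hypersurface: a general one, and one passing through the singular surface.

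A smooth surface on a non-normal hypersurface lifts to the normalization, unless it lies in the singular locus. One may therefore ask more generally which smooth surfaces lift along a given finite morphism $Y\to\mathbb P^4$. When $Y$ is a fourfold, the model is Severi's theorem [Se] on isomorphic projections from $\mathbb P^5$. The inverse image of a surface in $Y$ is always connected [FH], but it may well be reducible. We show that smoothness can replace the general position required in the theorems of Bertini and Zariski. *Let $B\subset\mathbb P^4$ be any hypersurface and put $k=5000\deg B$. If a smooth surface $S$ of degree greater than $k^2$ lies on no hypersurface of degree $\le k$, then $\pi_1(S\setminus B)\to\pi_1(\mathbb P^4\setminus B)$ is onto* (Theorem 12).

Statements of this kind go back to Nori's weak Lefschetz theorem [No]. Napier and Ramachandran [NRa] bound the index of the image by counting $L^2$ sections along a subvariety with ample normal bundle. We follow their method, and the count itself goes back to Hartshorne [Ha]. The new point is that for the surfaces in question the count gives an index *smaller than two* (Proposition 10). This depends on Miyaoka's inequality.

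We do not obtain the best possible bounds. The number $k$ has the correct order of growth, but for the exponent in $4s^4$ we only show that it cannot be lowered below $2$. We work over $\mathbb C$, and smooth surfaces are assumed to be connected.

## 0. Numerical preliminaries

This section fixes the notation and records the standard results which we use.

Let $S\subset\mathbb P^4$ be a smooth surface of degree $d$, with hyperplane class $H$, canonical class $K$ and sectional genus $\pi$. Its normal bundle $N$ is ample and is generated by the vector fields $x_i\partial_j$. We put $A=c_1(N)=K+5H$, so that $2\pi-2=AH-4d$. The self-intersection formula gives $c_2(N)=d^2$, or equivalently
$$
d^2=10d+5HK+K^2-c_2(S). \tag{1}
$$

The first lemma is a variant of the basic estimate of [EP].

**Lemma 1.** *Let $F$ be a form of degree $s$ vanishing on $S$, whose partial derivatives do not all vanish on $S$. Let $R$ be the fixed divisor of the linear system which they cut out on $S$. Then $A(sH-R)\ge d^2$. In particular $AH\ge d^2/s$.*

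*Proof.* Put $Q=sH-R$. The image of $dF\colon N\to\mathcal O_S(s)$ is $I_{\mathfrak z}(Q)$ for a finite scheme $\mathfrak z$, and the kernel is $\mathcal O_S(A-Q)$. Hence $d^2=(A-Q)Q+\operatorname{length}\mathfrak z$. As $I_{\mathfrak z}(Q)$ is globally generated, $\operatorname{length}\mathfrak z\le Q^2$. Thus $d^2\le AQ$. The last assertion follows because $A$ is ample. ∎

On a normal projective surface we use Mumford's intersection product of Weil divisors, for which the Hodge index theorem holds. A divisor which moves without fixed components is nef. If $D$ is a nef and big Weil divisor, then $H^1(\mathcal O(-D))=0$; this is the Serre dual of [Sa, Theorem 5.1].

**Lemma 2.** *Let $Z$ be a normal projective surface, $H$ a Cartier divisor and $\Delta$ an effective Weil divisor with $K_Z+\Delta\sim\kappa H$. If $C\not\subset\Delta$ is an irreducible curve of geometric genus $g$, then*
$$
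C^2\ge 2g-2-\kappa\,HC .
$$

*Proof.* On the minimal resolution $\tilde Z$ write the pullback of $K_Z+\Delta$ as $K_{\tilde Z}+\tilde\Delta$. The divisor $\tilde\Delta$ has degree $\le 0$ on every exceptional curve, and its image $\Delta$ is effective. Since the intersection form on the exceptional curves is negative definite, $\tilde\Delta$ is effective. It does not contain the strict transform $\tilde C$, so $K_{\tilde Z}\tilde C\le\kappa\,HC$. Now use adjunction and $C^2\ge\tilde C^2$. ∎

The lemma applies in the following situation. Let $\Sigma$ be a two-dimensional complete intersection with $\omega_\Sigma=\mathcal O(\kappa)$. Let $\nu\colon Z\to\Sigma$ be the normalization of a component along which $\Sigma$ is generically reduced. Duality for $\nu$ gives an injection $\omega_Z\to\nu^*\omega_\Sigma$, which is an isomorphism over the smooth locus of $\Sigma$. Hence $K_Z+\Delta\sim\kappa H$, where $\Delta$ is effective and lies over $\operatorname{Sing}\Sigma$.

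We shall also use the cones over an integral projective variety $Y$ of degree $\delta$. They show that the forms of degree $\delta$ vanishing on $Y$ cut out $Y$ as a set, and generate its ideal at a general point.

Finally we need two properties of the volume of a divisor on a smooth projective $n$-fold (see [La, 1.6, 2.2, 11.4]). If $M$ is nef and big, then Fujita approximation and the Khovanskii–Teissier inequalities give
$$
\operatorname{vol}(D)\le (D M^{n-1})_+^n\big/(M^n)^{n-1}, \tag{2}
$$
where $x_+=\max(x,0)$. For fixed divisors $D_i$ and integer vectors $a\to\infty$ one has
$$
h^0\Big(\sum a_iD_i\Big)\le \frac1{n!}\operatorname{vol}\Big(\sum a_iD_i\Big)+o(|a|^n). \tag{3}
$$
Along a rational ray this is the definition of the volume. The estimate is uniform because the volume is continuous and $h^0$ changes by $O(|a|^{n-1})$ when one $a_i$ changes by one.

## 1. Surfaces on hypersurfaces

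Throughout this section $W=\{F=0\}$ is an integral hypersurface of degree $s$ containing $S$. By Serre's criterion it is normal unless it is singular along a surface.

Assume that $S\not\subset\operatorname{Sing}W$. This is automatic if $d>s(s-1)$. Let $W^\nu$ be the normalization of $W$, and let $Z\subset W^\nu$ be the inverse image of a general hyperplane. Then $Z$ is a normal surface with $H^2=s$. The hyperplane section of $S$ lifts isomorphically to a curve $C\subset Z$. We first show that $C$ is numerically close to $\frac ds H$.

**Proposition 3.** *Let $T$ be an effective Weil divisor on $Z$ such that $aH-T$ is nef. Then*
$$
CT\ \ge\ \frac ds\,HT-as\sqrt d .
$$

*Proof.* Lemma 2 with $\kappa=s-4$, together with Lemma 1, gives
$$
C^2\ge AH-sd\ge d^2/s-sd .
$$
The classes $C_0=C-\frac dsH$ and $T_0=T-\frac{HT}sH$ are orthogonal to $H$, and the last inequality says that $-C_0^2\le sd$. Since $(aH-T)^2\ge0$ and $0\le HT\le as$, we also have
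$$
-T_0^2\le s\,(a-HT/s)^2\le sa^2 .
$$
The intersection form is negative definite on $H^\perp$, hence $|C_0T_0|\le as\sqrt d$. ∎

**Theorem 4.** *If $W$ is not normal, then $d<4s^4$.*

*Proof.* Suppose that $d\ge4s^4$. In particular $S\not\subset\operatorname{Sing}W$. Choose an irreducible surface $Y\subset\operatorname{Sing}W$, and let $\delta$ be its degree.

Let $\mathcal G$ be the linear system of all forms of degree $s$ vanishing on $Y$. It contains the forms $x_i\partial_jF$. Hence its base locus lies in $\operatorname{Sing}W$, and it defines birational maps on both $W$ and $S$. Let $\Psi$ be its fixed divisor on $W^\nu$ and $\Phi$ its fixed divisor on $S$. We put
$$
\rho=H^2\Psi,\qquad n=s^2-\rho,\qquad \gamma=H\Phi,\qquad a=\min(s,\delta).
$$
Since $W$ has multiplicity at least two along $Y$, we have $\rho\ge2\delta$. Since $\Psi$ is contained in the divisor of a partial derivative of $F$, we have $\rho\le s(s-1)$. Thus
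$$
2a\le\rho,\qquad 1\le a\le s\le n. \tag{4}
$$
We shall estimate $\gamma$ from both sides.

*The general hyperplane section.* Put $T=\Psi|_Z$, so that $HT=\rho$. The class $sH-T$ moves without fixed components, hence is nef. If $\delta<s$, then the base scheme of $\mathcal G$ and that of the forms of degree $\delta$ through $Y$ are both supported on $Y$ and generically equal to $Y$. The two systems then have the same fixed divisor on $W^\nu$, so $\delta H-T$ is nef too. In either case $aH-T$ is nef.

Pull back to a resolution of $Z$ in Mumford's sense. The divisor of every member of $\mathcal G$ which does not vanish on $Z$ contains the pullback of $T$. So the fixed divisor of $\mathcal G$ on $C$ has degree at least $CT$. This fixed divisor is the general hyperplane section of $\Phi$, and has degree $\gamma$. Proposition 3 now gives
$$
\gamma\ \ge\ \rho d/s-as\sqrt d . \tag{5}
$$

*The general section through $Y$.* Let $G\in\mathcal G$ be general and put $\Sigma=W\cap\{G=0\}$. By Bertini's theorems $\Sigma\setminus\operatorname{Sing}W$ is smooth and irreducible. Its closure has degree $n$. Let $Z'$ be the normalization of this closure.

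Likewise $G$ cuts out on $S$ a divisor $\Phi+\Gamma$, where $\Gamma$ is an integral curve of degree $sd-\gamma$ which is not contained in $\operatorname{Sing}W$. Blow up $S$ so that $\Gamma$ moves without base points. Its strict transform is then smooth, has non-negative self-intersection, and has canonical degree at least $K\Gamma$. Hence the geometric genus $g$ of $\Gamma$ satisfies $2g-2\ge K\Gamma$. Moreover $\Phi\le R$ in the notation of Lemma 1, so that $A\Gamma\ge d^2$.

Let $\Gamma'\subset Z'$ be the strict transform of $\Gamma$. Lemma 2 with $\kappa=2s-5$ gives
$$
\Gamma'^2\ \ge\ K\Gamma-(2s-5)H\Gamma\ =\ A\Gamma-2s\,H\Gamma\ \ge\ d^2-2s^2d .
$$
The Hodge index theorem on $Z'$ therefore yields
$$
(sd-\gamma)^2\ \ge\ n\,(d^2-2s^2d). \tag{6}
$$

*Comparison.* Put $\theta=s^2/\sqrt d$, so that $\theta\le\frac12$. By (5) we have $0\le sd-\gamma\le\frac ds(n+a\theta)$. Substituting this in (6) we get
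$$
(n+a\theta)^2\ge n(s^2-2\theta^2)=n(n+\rho-2\theta^2).
$$
Together with (4) this gives
$$
2a\le\rho\le 2a\theta+\Big(\frac{a^2}n+2\Big)\theta^2\le a(2\theta+3\theta^2)\le\frac74a,
$$
a contradiction. ∎

**Corollary 5.** *If $d\ge4s^4$, then $H^1(I_S(t))=0$ for all $t<d/2s$.*

*Proof.* By Theorem 4 the hypersurface $W$ is normal, so $Z$ is a normal surface in $\mathbb P^3$. Let $T\subset Z$ be an irreducible curve of degree $\tau$. The cones over $T$ show that $\tau H-T$ is nef. By Proposition 3,
$$
CT\ge\tau\,(d/s-s\sqrt d)\ge\tau d/2s .
$$
Thus $C-\frac d{2s}H$ is nef, and $C-tH$ is nef and big for $t<d/2s$. For these $t$ we get $H^1(\mathcal O_Z(tH-C))=0$, and hence $H^1(I_{C/\mathbb P^3}(t))=0$. It follows that $H^1(I_S(t-1))\to H^1(I_S(t))$ is onto. As $H^1(I_S(t))=0$ for negative $t$, the assertion follows by induction. ∎

**Remarks 6.** (i) By passing to a general linear section one sees that Theorem 4 holds for smooth subvarieties of codimension two in $\mathbb P^m$, for every $m\ge4$.

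(ii) Let $P$ and $Q$ be general forms of degree $s-2$. The hypersurface $x_0^2P+x_1^2Q=0$ is singular along a plane, and it contains the smooth surface $P=Q=0$ of degree $(s-2)^2$. So the exponent in Theorem 4 cannot be lowered below $2$.

Coverings of a normal hypersurface are easier to treat.

**Proposition 7.** *Let $W$ be normal, and let $f\colon Y\to W$ be a finite morphism of degree $r\ge2$ from a normal irreducible threefold. Let $B\not\supset S$ be a hypersurface of degree $b$ containing the branch divisor. If some surface in $Y$ is mapped birationally onto $S$, then $d\le 2s(s+b)$.*

*Proof.* The inverse image in $Y$ of a general hyperplane is a normal surface with $H^2=rs$. It contains a curve $C$ of degree $d$ and genus $\pi$. Its ramification divisor is contained in $f^*B$, so Lemma 2 applies with $\kappa=s-4+b$. With Lemma 1 and the Hodge index theorem we find
$$
d^2/s-(s+b)d\le C^2\le d^2/rs\le d^2/2s . \qquad ∎
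$$

## 2. Symmetric powers of the conormal bundle

We turn to surfaces which lie on no hypersurface of small degree. The object of this section is the number
$$
V(S)=\limsup_{m\to\infty}\ \frac{24}{m^4}\sum_{j\ge0}h^0\big(S,\operatorname{Sym}^jN^*(m)\big).
$$
Let $k\ge10$ be an integer. We assume throughout that
$$
d>k^2\quad\text{and}\quad S\text{ lies on no hypersurface of degree}\le k. \tag{7}
$$

Slopes are taken with respect to $H$, and normalized so that $\mathcal O_S(1)$ has slope $1$. Let $\mu_1\ge\mu_2>0$ be the Harder–Narasimhan slopes of $N$. Thus $\mu_1+\mu_2=AH/d$, and $\mu_1=\mu_2$ if $N$ is semistable. The maximal slope of $\operatorname{Sym}^jN^*$ is $-j\mu_2$, hence
$$
h^0\big(\operatorname{Sym}^jN^*(m)\big)=0\qquad\text{for } j\mu_2>m. \tag{8}
$$

**Lemma 8.** *One has $\mu_1+\mu_2\le 2d/k$ and $A^2\ge\frac32d^2$.*

*Proof.* Roth's lifting theorem [Ro] says that if the general hyperplane section of $S$ lies on a surface of degree $\sigma$ with $\sigma^2<d$, then $S$ lies on a hypersurface of degree $\sigma$. By (7) the general hyperplane section therefore lies on no surface of degree $\le k$. Since $d>k(k-1)$, Halphen's bound [GP] applies and gives $2\pi-2\le d^2/k+d(k-4)$. Thus $AH/d\le d/k+k\le2d/k$.

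If $S$ were birationally ruled we would have $K^2-c_2(S)\le6$. Then (1) would give $d^2\le5AH-15d+6<10d^2/k$, which is impossible. So $S$ has non-negative Kodaira dimension. Hence $HK\ge0$, and $K^2\le3c_2(S)$ by Miyaoka's inequality [Mi] and the classification of surfaces. Now (1) gives
$$
d^2\le10d+5HK+\tfrac23K^2\le\tfrac23(K+5H)^2 . \qquad ∎
$$

**Lemma 9.** *One has $\mu_1\mu_2\ge\frac38d$, and $\mu_1\mu_2\ge\frac25d$ if $N$ is not semistable. In particular $\mu_2\ge\frac3{16}k$.*

*Proof.* If $N$ is semistable, the Hodge index theorem and Lemma 8 give $(2\mu_1d)^2=(AH)^2\ge\frac32d^3$, as required.

Otherwise we make the destabilizing quotient of $N$ locally free by blowing up $S$. Omitting pullbacks from the notation, we obtain on a smooth surface $\tilde S$ an exact sequence
$$
0\to\mathcal O(L)\to N\to\mathcal O(Q)\to0,\qquad LH=\mu_1d,\quad QH=\mu_2d,\quad LQ=d^2. \tag{9}
$$
Here $Q$ is nef, so $AQ=d^2+Q^2\ge d^2$. Put $\sigma=\mu_1+\mu_2$. The Cauchy–Schwarz inequality on $H^\perp$ reads
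$$
d\cdot AQ\le (AH)(QH)+\sqrt{(AH)^2-dA^2}\,\sqrt{(QH)^2-dQ^2}.
$$
Using $Q^2\ge0$ and Lemma 8 we deduce
$$
d\le\mu_2\sigma+\mu_2\sqrt{\sigma^2-\tfrac32d}.
$$
If $d\le\mu_2\sigma$, then $d\le2\mu_1\mu_2$. If $d>\mu_2\sigma$, we subtract $\mu_2\sigma$ and square, and find
$$
d\le2\mu_2\sigma-\tfrac32\mu_2^2=2\mu_1\mu_2+\tfrac12\mu_2^2\le\tfrac52\mu_1\mu_2 .
$$
The last assertion of the lemma follows from $\mu_1\le2d/k$. ∎

**Proposition 10.** *Under the assumption (7) one has $V(S)\le1.99$.*

*Proof.* We distinguish two cases.

(i) *$N$ is semistable.* Put $\mu=\mu_1=\mu_2$ and $p=\mu/\sqrt d$. By Lemma 9 we have $p\ge\sqrt{3/8}>0.61$.

Let $\xi$ be the ample tautological class on the threefold $\mathbb P(N)$ of rank one quotients of $N$. Since $N^*\cong N(-A)$, the sections of $\operatorname{Sym}^jN^*(m)$ are those of $mH+j(\xi-A)$. By (3) and (8),
$$
V(S)\le4\int_0^\infty v(x)\,dx,\qquad\text{where } v(x)=\operatorname{vol}\big(H+x(\xi-A)\big).
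$$
We give two bounds for $v$.

By [MR] there is a smooth curve $D\in|lH|$, for some $l$, on which $N$ is semistable. Then $\operatorname{Sym}^jN^*(m)|_D$ is semistable of rank $j+1$ and degree $(j+1)\,ld\,(m-j\mu)$. A semistable bundle on a curve has no sections if its degree is negative, and at most $\deg+\operatorname{rk}$ independent sections otherwise. Restricting repeatedly to $D$ we get, for $j\mu\le m$,
$$
h^0\big(\operatorname{Sym}^jN^*(m)\big)\le\sum_{i\ge0}h^0\big(\operatorname{Sym}^jN^*(m-il)|_D\big)\le\tfrac12\,jd\,(m-j\mu)^2+O(m^2).
$$
Hence $v(x)\le3dx\,(1-\mu x)_+^2$.

On the other hand $\xi^3=A^2-d^2\ge d^2/2$ by Lemma 8, and $(H+x(\xi-A))\,\xi^2=2\mu d-xd^2$. So (2) gives $v(x)\le4d^{-4}(2\mu d-xd^2)_+^3$.

With the substitution $x=z/\sqrt d$ the two bounds become
$$
V(S)\le\int_0^\infty\min\big\{12z(1-pz)_+^2,\ 16(2p-z)_+^3\big\}\,dz .
$$
If $p\ge0.71$, the first function alone gives $V(S)\le p^{-2}<1.99$. For smaller $p$ we use the first function up to a point $c$ and the second beyond it. This gives
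$$
V(S)\le I_c(p)=6c^2-8pc^3+3p^2c^4+4(2p-c)^4 .
$$
Each $I_c$ is convex in $p$, so it is enough to evaluate it at the ends of an interval. The values below are rounded upwards.

| interval for $p$ | $c$ | $I_c$ at the left end | $I_c$ at the right end |
|---|---|---|---|
| $[0.61,\ 0.67]$ | $0.8$ | $1.924$ | $1.988$ |
| $[0.67,\ 0.695]$ | $0.9$ | $1.987$ | $1.989$ |
| $[0.695,\ 0.71]$ | $1$ | $1.982$ | $1.957$ |

This settles the first case.

(ii) *$N$ is not semistable.* By (9) the pullback of $\operatorname{Sym}^jN^*$ to $\tilde S$ has a filtration with quotients $\mathcal O(-iL-(j-i)Q)$, $0\le i\le j$. Put
$$
r=\frac{\mu_1\mu_2}d,\qquad D_{x,y}=H-\frac x{\mu_1}L-\frac y{\mu_2}Q .
$$
Divisors of negative degree with respect to $H$ have no sections. Hence (3) gives
$$
V(S)\le\frac{12}{rd}\iint_{x,y\ge0}\operatorname{vol}(D_{x,y})\,dx\,dy .
$$

Write $u=1-x-y$ and $w=1-x/r$. Then $D_{x,y}H=du$ and $D_{x,y}Q\le d\mu_2w$. As $H$ and $Q$ are nef and numerically non-trivial, the volume vanishes unless $u>0$ and $w>0$. In that region we apply (2) to the nef class $M=H+(\lambda/\mu_2)Q$, where $\lambda=(u-w)_+/w$. Since $M^2\ge d(1+2\lambda)$, we obtain
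$$
\operatorname{vol}(D_{x,y})\le d\,\frac{(u+\lambda w)^2}{1+2\lambda}=d\,\big(u^2-(u-w)_+^2\big).
$$
If $r\ge1$, the bound $du^2$ already gives $V(S)\le1/r\le1$. If $r<1$, we integrate over $0\le x\le r$, $0\le y\le1-x$ and find
$$
V(S)\le\frac4r\int_0^r\Big((1-x)^3-x^3\big(\tfrac1r-1\big)^3\Big)dx=3-3r+r^2 .
$$
Since $r\ge\frac25$ by Lemma 9, this is at most $1.96$. ∎

## 3. Coverings of $\mathbb P^4$

We now compare $V(S)$ with the number of sections on a covering, as in [NRa]. Let $B=\{G=0\}$ be a hypersurface of degree $b$, and let $q\colon U\to\mathbb P^4\setminus B$ be a connected unramified covering, possibly of infinite degree. We denote by $\mathcal H_m$ the space of holomorphic sections of $q^*\mathcal O(m)$ which are square integrable for the pullbacks of the Fubini–Study metrics.

**Lemma 11.** (i) *If $q$ has at least two sheets, then $\dim\mathcal H_m\ge2\binom{m+4}4$ for all $m\ge0$.*

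(ii) *If $S\not\subset B$ and the inclusion of $S\setminus B$ lifts to $U$, then*
$$
\dim\mathcal H_m\le\sum_{j\ge0}h^0\big(S,\operatorname{Sym}^jN^*(m+(j+4)b)\big).
$$

*Proof.* (i) Choose coordinates with $o=(1:0:0:0:0)\notin B$, and take two points $o_1,o_2$ over $o$. Put
$$
\psi=\log\frac{|x_1|^2+\dots+|x_4|^2}{|x_0|^2+\dots+|x_4|^2}\le0 .
$$
Multiply the Fubini–Study metric of $\mathcal O(m+5)$ by $e^{-(m+4)\psi}$. The curvature of the resulting singular metric is at least the Fubini–Study form.

The manifold $U$ is Stein, being a covering of an affine variety. On a Stein manifold, with a line bundle whose singular metric has curvature at least a Kähler form, every $\bar\partial$-closed square integrable form of type $(4,1)$ is $\bar\partial$ of a square integrable form [De, Chapter 5]. We apply this to $K_U\otimes q^*\mathcal O(m+5)=q^*\mathcal O(m)$.

Given $m$-jets at $o_1$ and $o_2$, choose a smooth section $\varphi_0$ with compact support which has these jets and is holomorphic near $q^{-1}(o)$. Solve $\bar\partial\varphi_1=\bar\partial\varphi_0$ with $\varphi_1$ square integrable for the singular metric. Near $o_i$ the section $\varphi_1$ is holomorphic and $|\varphi_1|^2|z|^{-2(m+4)}$ is integrable, so $\varphi_1$ vanishes there to order $m+1$. Since $\psi\le0$, the section $\varphi_0-\varphi_1$ lies in $\mathcal H_m$, and it has the prescribed jets.

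(ii) Let $S'\subset U$ be the lift of $S\setminus B$, and filter $\mathcal H_m$ by the order of vanishing along $S'$. As $U$ is connected, a non-zero section $\varphi$ has a finite order $j$. Its leading term is a holomorphic section of $\operatorname{Sym}^jN^*(m)$ on $S\setminus B$. It is enough to show that this section extends to $S$ after multiplication by $G^{j+4}$.

Cover $\mathbb P^4$ by the closed unit polydiscs of the five standard charts, and let $g$ be the equation of $B$ in one of them. Since $g$ is Lipschitz on bounded sets, there is an $\varepsilon>0$ with the following property: for every $z\notin B$ in the polydisc, the ball of radius $\varepsilon|g(z)|$ about $z$ misses $B$. This ball lifts to $U$. The mean value inequality and Cauchy's estimates on it bound the derivatives of order $j$ of $\varphi$, at any point over $z$, by a constant times $|g(z)|^{-j-4}$. So $G^{j+4}$ times the leading term is bounded, and it extends by Riemann's theorem. ∎

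**Theorem 12.** *Let $B\subset\mathbb P^4$ be a hypersurface of degree $b$ and put $k=5000b$. Let $S\subset\mathbb P^4$ be a smooth surface of degree $d>k^2$ which lies on no hypersurface of degree $\le k$. Then*
$$
\pi_1(S\setminus B)\longrightarrow\pi_1(\mathbb P^4\setminus B)
$$
*is surjective. In particular, if $f\colon Y\to\mathbb P^4$ is a finite morphism from an irreducible fourfold which is unramified outside $B$, then $f^{-1}(S)$ is irreducible.*

*Proof.* Let $q$ be the covering defined by the image of $\pi_1(S\setminus B)$, so that $S\setminus B$ lifts to it. Suppose that $q$ has at least two sheets. Then both parts of Lemma 11 apply.

By Lemma 9 we have $\mu_2\ge937b$. By (8), the $j$-th term of the sum in Lemma 11 (ii) vanishes unless $j(\mu_2-b)\le m+4b$. For the remaining $j$ we have
$$
m+(j+4)b\le\frac{m+4b}{1-b/\mu_2}.
$$
Replace each twist by the integral part of the right hand side, and let $m$ tend to infinity. Lemma 11 then gives
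$$
V(S)\ \ge\ 2\Big(1-\frac b{\mu_2}\Big)^4\ \ge\ 2-\frac8{937}\ >\ 1.99 .
$$
This contradicts Proposition 10.

It follows that the smooth surface $f^{-1}(S\setminus B)$ is connected. By the going-down theorem it is dense in $f^{-1}(S)$, which proves the last assertion. ∎

**Remarks 13.** (i) The number $k$ has to grow linearly with $b$. The Veronese surface in $\mathbb P^5$ lies on a smooth quadric which misses a general centre of projection. So its image in $\mathbb P^4$ lifts to a double covering branched along a quadric. Pull this back by a general endomorphism of $\mathbb P^4$ given by forms of degree $m$. We get a smooth surface of degree $4m^2$, on no hypersurface of degree less than $3m$, which lifts to a connected double covering with $b=2m$.

(ii) A condition on the degree of $S$ alone would not suffice. Every surface in the hyperplane $x_0=0$ lifts to the double covering $y^2=x_0P+Q^2$.

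Our results combine to answer the lifting question of the introduction.

**Corollary 14.** *Let $Y$ be a normal irreducible projective variety, and let $f\colon Y\to\mathbb P^4$ be a finite morphism which is not a closed embedding. Consider the smooth surfaces in $\mathbb P^4$ which are birational images under $f$ of surfaces in $Y$.*

(i) *If $\dim Y=3$, their degrees are bounded.*

(ii) *If $\dim Y=4$, they lie on hypersurfaces of bounded degree.*

*Proof.* (i) If $W=f(Y)$ is not normal, apply Theorem 4. If it is normal, then $Y\to W$ has degree at least two. Choose a hypersurface $B\not\supset W$ through the branch divisor. Proposition 7 applies to all our surfaces except the finitely many components of $B\cap W$.

(ii) Here $f$ has degree at least two. Let $B$ be a hypersurface containing the branch locus, and let $k$ be as in Theorem 12. A surface of the given kind either lies in $B$ or has reducible inverse image. By Theorem 12 it lies on a hypersurface of degree $\le k$ or has degree $\le k^2$. In the latter case it lies on a cone of degree $\le k^2$. ∎
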